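\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rz}{\mathscr{R}}
\newcommand{\Ds}[1]{|\nabla|^{#1}}
\newcommand{\Hm}{\dot H^m}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\title[Wave systems with antisymmetric potential]{On wave systems with antisymmetric potential: a priori estimates without the Coulomb gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

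\begin{document}

\begin{abstract}
We give a short proof of the a priori estimate of Reyes Farina and Schikorra for
\[
\partial_{tt}\bu-\Delta\bu=\Omega\cdot d\bu+F(\bu)\quad\text{in }\R^d\times(-T,T),\quad d\geq4,
\]
with antisymmetric $\Omega$ and small data in $\dot H^{\frac d2}$. The Coulomb gauge is replaced by an explicit product of Littlewood--Paley pieces, of the kind used by Tao and by Klainerman--Rodnianski for $d\geq 5$. One recursion controls the error of this gauge in every dimension $d\geq4$. The proof needs only six of the original admissibility inequalities, and $\bu$ need not map into a sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rivi\`ere \cite{Riv} proved that $W^{1,2}$-solutions of $\Delta\bu=\Omega\cdot\nabla\bu$ in two dimensions are continuous if the potential $\Omega\in L^2$ is antisymmetric. His argument begins with a change to Uhlenbeck's Coulomb gauge \cite{Uhl}. Reyes Farina and Schikorra \cite{RS} carried this strategy over to the hyperbolic system
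\begin{equation}\label{eq:wave}
\begin{cases}
\partial_{tt}\bu-\Delta\bu=\sum_{\alpha=0}^d\Omega^\alpha\partial_\alpha\bu+F(\bu)&\text{in }\R^d\times(-T,T),\\
\bu(0)=\bu_0,\quad\partial_t\bu(0)=\dot\bu_0&\text{in }\R^d,
\end{cases}
\end{equation}
where $\partial_0=\partial_t$ and each $\Omega^\alpha$ is a real antisymmetric $N\times N$ matrix. We give a short proof of their main result, in the following form.

\begin{theorem}\label{th:main}
Let $d\geq4$ and $1<s<s_0:=1+\frac{d^2-4d+1}{2(d-1)}$. There is $\eps>0$ with the following property. Let $\bu:\R^d\times[-T,T]\to\R^N$ be a smooth solution of \eqref{eq:wave}, with $\Omega$ and $F$ admissible in the sense of Definition~\ref{def:adm}. If
\begin{equation}\label{eq:small}
\sup_{|t|<T}\|\Ds{\frac{d-2}2}d\bu(t)\|_{L^2}<\eps
\quad\text{and}\quad
\|\Ds{s-1}d\bu\|_{L^2_tL_x^{(\frac{2d}{2s-1},2)}}<\infty,
\end{equation}
then
\begin{equation}\label{eq:main}
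\|\Ds{\frac{d-2}2}d\bu\|_{L^\infty_tL^2_x}+\|\Ds{s-1}d\bu\|_{L^2_tL_x^{(\frac{2d}{2s-1},2)}}
\lesssim\|\Ds{\frac d2}\bu_0\|_{L^2}+\|\Ds{\frac{d-2}2}\dot\bu_0\|_{L^2}.
\end{equation}
Both $\eps$ and the implicit constant depend only on $d$, $N$, $s$ and the constant $\Lambda$ in Definition~\ref{def:adm}.
\end{theorem}

This contains \cite[Theorem 1.1]{RS}, where $\bu$ maps into $\mathbb S^2$ and the list of admissibility conditions is longer; see Remark~\ref{rem:compare}. In \cite{RS} the estimate is applied to wave maps and, through the reduction of Krieger--Sire \cite{KS}, to half-wave maps. We do not revisit these applications.

Two kinds of gauge have been used for high-dimensional wave maps at the critical regularity. Tao \cite{Tao} built an almost orthogonal frame by a recursion over dyadic frequencies. Klainerman--Rodnianski \cite{KR} ran this recursion with the dyadic pieces of $\Delta^{-1}\operatorname{div}$ of the connection. Both papers apply the frame to a single dyadic piece of the solution. This localization leaves quadratic errors that call for the $L^2_tL^4_x$ Strichartz estimate, hence for $d\geq5$. Shatah--Struwe \cite{SS} and Nahmod--Stefanov--Uhlenbeck \cite{NSU} reached $d=4$ by putting all of $d\bu$ into the Coulomb gauge. The proof in \cite{RS} is of this second kind. Much of it consists of elliptic estimates for the gauge and its derivatives, including second derivatives in time.

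We take the gauge from the first approach and apply it as in the second. The product \eqref{eq:U} below, its almost orthogonality, the low-frequency cutoff and the $L^\infty$-bound for its error are ideas of \cite{Tao,KR}. The covariant div-curl formulation is that of \cite{SS,NSU}, and the use of $L^{(2d,2)}$ goes back to \cite{SS}. We add two observations.
\begin{enumerate}
\item If the product is continued through all high frequencies, the recursion \eqref{eq:rec} for its error also gives, by a telescoping sum, the product estimate at the critical regularity. So the gauge can be applied to $d\bu$ itself, and the quadratic errors of \cite{Tao,KR} do not arise.
\item The gauged system can be estimated in first-order form, by the substitution \eqref{eq:z}. So the error of the gauge is never differentiated in time.
\end{enumerate}
As a result we solve no nonlinear elliptic equation and need no commutator estimates or Gagliardo--Nirenberg inequalities. We quote only textbook harmonic analysis and the non-endpoint Strichartz estimate for free waves.

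{\bf Outline.} Section~\ref{s:adm} states the admissibility conditions and rewrites \eqref{eq:wave} as a div-curl system. Section~\ref{s:gauge} constructs and estimates the gauge. Section~\ref{s:apriori} contains the proof of Theorem~\ref{th:main}. The quoted facts are stated in Appendices~\ref{s:LP} and~\ref{s:strichartz}, where we also prove a product lemma.

{\bf Notation:} Throughout,
\[
m:=\tfrac{d-2}2,\qquad I:=(-T,T),\qquad d\bu:=(\partial_0\bu,\ldots,\partial_d\bu).
\]
The indices $\alpha,\beta$ run over $\{0,\ldots,d\}$ and $a,b$ over $\{1,\ldots,d\}$. Superscripts label components and involve no metric. The indices $j,k\in\Z$ label frequencies, and $P_k$, $P_{<k}$ are the spatial Littlewood--Paley projections. Matrices carry the operator norm, $1$ also denotes the identity matrix, and $L^{(p,q)}$ is the Lorentz space. Norms without a time index are taken over $\R^d$ at a fixed time. As usual, elements of homogeneous spaces are understood to vanish at infinity, so that the Sobolev embeddings hold.

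\section{Conditions on \texorpdfstring{$\Omega$}{Omega} and \texorpdfstring{$F$}{F}}\label{s:adm}

Given $\bu$ and $s$ as in Theorem~\ref{th:main}, set
\[
E(t):=\|\Ds{m}d\bu(t)\|_{L^2},\qquad S(t):=\|\Ds{s-1}d\bu(t)\|_{L^{(\frac{2d}{2s-1},2)}}.
\]
The Sobolev inequality in Lorentz spaces \cite{ON} gives
\begin{equation}\label{eq:sob}
\|d\bu\|_{L^{2d}}\lesssim\|d\bu\|_{L^{(2d,2)}}\lesssim S.
\end{equation}
We absorb the Lorentzian sign by putting $A^0:=-\Omega^0$ and $A^a:=\Omega^a$, and define
\[
G^{\alpha\beta}:=\partial_\alpha A^\beta-\partial_\beta A^\alpha,\qquad
H^{\alpha\beta}:=A^\alpha\partial_\beta\bu-A^\beta\partial_\alpha\bu.
\]

\begin{definition}[Admissible $\Omega$ and $F$]\label{def:adm}
We call $\Omega$ and $F$ admissible, with constant $\Lambda\geq1$, if each $\Omega^\alpha$ is antisymmetric and if at almost every time with $E\leq1$
\begin{align}
\|A\|_{\Hm}&\leq\Lambda E,&\|A\|_{L^{(2d,2)}}&\leq\Lambda S,\label{eq:growth}\\
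\|G\|_{L^{(d,1)}}&\leq\Lambda S^2,&\|\Ds{m-1}G\|_{L^{\frac{2d}{d-1}}}&\leq\Lambda S,\label{eq:curl}\\
\|H\|_{\Hm}&\leq\Lambda S^2,&\|F(\bu)\|_{\Hm}&\leq\Lambda S^2.\label{eq:pert}
\end{align}
\end{definition}

\begin{remark}\label{rem:compare}
Admissibility in the sense of \cite[Definitions 2.1, 2.2 and 2.4]{RS} implies Definition~\ref{def:adm}. Up to signs, $G$ is the curl called $G_1$ there, and $H$ is the cancellation term called $G_2$. For $E\leq1$, the hypotheses of \cite{RS} include the following, in the numbering of that paper:
\begin{align*}
&(2.3)&\|\Ds{m-1}d\Omega\|_{L^2}&\lesssim E,\\
&(2.4)&\|\Omega\|_{L^{(2d,2)}}&\lesssim\|d\bu\|_{L^{(2d,2)}},\\
&(2.17)&\|G_1\|_{L^{(d,1)}}&\lesssim\|d\bu\|_{L^{(2d,2)}}^2,\\
&(2.18)&\|\Ds{m-1}G_1\|_{L^{\frac{2d}{d-1}}}&\lesssim\|d\bu\|_{L^{2d}},\\
&(2.21)&\|\Ds{m-1}dG_2\|_{L^2}&\lesssim\|d\bu\|_{L^{(2d,2)}}^2,\\
&(2.7)&\|\Ds{m}F(\bu)\|_{L^2}&\lesssim S^2.
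\end{align*}
In the fourth line their parameters $(s,\sigma)$ are taken to be $(m,0)$. Keeping only the spatial derivatives in $d\Omega$ and $dG_2$ and using \eqref{eq:sob}, we obtain our six inequalities in the same order. The separate smallness condition on the data in \cite{RS} is not needed, since \eqref{eq:small} includes $t=0$.
\end{remark}

With $D_\alpha:=\partial_\alpha+A^\alpha$, equation \eqref{eq:wave} and the definition of $H$ say that
\begin{equation}\label{eq:cov}
D_0\partial_0\bu-\sum_aD_a\partial_a\bu=F(\bu),\qquad
D_\alpha\partial_\beta\bu-D_\beta\partial_\alpha\bu=H^{\alpha\beta}.
\end{equation}
By \eqref{eq:pert}, both right-hand sides lie in $L^1_t\Hm$ and are quadratically small. It remains to remove $A$ from the left-hand sides.

\section{Gauge estimates}\label{s:gauge}

For the rest of the paper, $r$ is an exponent with
\begin{equation}\label{eq:X}
\frac{2(d-1)}{d-3}<r<2d,\qquad\text{and}\qquad X:=\dot B^{\frac dr-\frac12}_{r,2}.
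\end{equation}
Such exponents exist because $d\geq4$. The following proposition concerns only $A$ and its curl $G$.

\begin{proposition}\label{pr:gauge}
There is $\delta=\delta(d,N,r)\in(0,1)$ with the following property. Let $A^\alpha:\R^d\times I\to so(N)$, and let $\mu\in L^2(I)$ satisfy $\inf\mu>0$. Assume that at almost every time
\[
\|A\|_{\Hm}\leq\delta,\qquad
\|A\|_{L^{(2d,2)}}+\|G\|_{L^{(d,1)}}^{\frac12}+\|\Ds{m-1}G\|_{L^{\frac{2d}{d-1}}}\leq\mu.
\]
Then there is a bounded map $U\in W^{1,1}_{loc}(\R^d\times I)\cap C(I;L^2_{loc})$ with values in $GL(N)$ such that:
\begin{enumerate}
\item[(i)] At every time, multiplication by $U$ and by $U^{-1}$ is bounded on $\Hm$ and on $X$, with norm $\lesssim1$.
\item[(ii)] At almost every time, the error $\Gamma^\alpha:=UA^\alpha-\partial_\alpha U$ satisfies
\[
\|\Gamma^\alpha f\|_{\Hm}\lesssim\mu^2\|f\|_{\Hm}+\mu\|f\|_{L^{2d}}\quad\text{for all }f\in\Hm\cap L^{2d}.
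\]
\end{enumerate}
The implicit constants depend only on $d$, $N$ and $r$.
\end{proposition}

\begin{proof}
We mostly suppress the index $\alpha$; identities involving $A$ and $d$ are read componentwise.

\underline{Step 1: Dyadic pieces.} Choose $\kappa\in\Z$ with $2^{\kappa/2}\leq\inf\mu$. Define antisymmetric matrices
\[
\chi_k:=\Delta^{-1}\sum_a\partial_aP_kA^a\quad(k\geq\kappa),\qquad\chi_k:=0\quad(k<\kappa),
\]
and let $C_k:=P_kA-d\chi_k$. Then
\[
C_k^\alpha=\Delta^{-1}\sum_a\partial_aP_kG^{a\alpha}\quad(k\geq\kappa),\qquad C_k=P_kA\quad(k<\kappa).
\]
Put $c_k:=2^{km}\|P_kA\|_{L^2}$. By Bernstein's inequality \eqref{eq:bern},
\begin{equation}\label{eq:chi}
\|\chi_k\|_{L^\infty}+2^{\frac{kd}2}\|\chi_k\|_{L^2}\lesssim c_k,\qquad\sum_kc_k^2\lesssim\delta^2.
\end{equation}
For $C_k$ we use \eqref{eq:bern} when $k<\kappa$. When $k\geq\kappa$ we use \eqref{eq:bern} and \eqref{eq:emb} in the first line below, and \eqref{eq:LP} in the second:
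\begin{align}
\sum_k\|C_k\|_{L^\infty}&\lesssim\|G\|_{L^{(d,1)}}+\sum_{k<\kappa}2^kc_k\lesssim\mu^2,\label{eq:C1}\\
\Big\|\Big(\sum_k|2^{km}C_k|^2\Big)^{\frac12}\Big\|_{L^{\frac{2d}{d-1}}}&\lesssim\|\Ds{m-1}G\|_{L^{\frac{2d}{d-1}}}+\sum_{k<\kappa}2^{\frac k2}c_k\lesssim\mu.\label{eq:C2}
\end{align}
In particular $d\chi_k=P_kA-C_k\in L^1_tL^\infty_x$. Hence the product rule applies to the $\chi_k$, and we may take them continuous in time with values in $L^\infty$. By \eqref{eq:chi} and Fatou's lemma, the bounds $\sum_k\|\chi_k\|_{L^\infty}^2\lesssim\delta^2$ and $\|\chi_k\|_{L^2}\lesssim\delta2^{-kd/2}$ then hold at every time.

\underline{Step 2: The gauge, and proof of (i).} Set $U_k:=1$ for $k\leq\kappa$, and
\begin{equation}\label{eq:U}
U_{k+1}:=U_k(1+\chi_k).
\end{equation}
The spatial spectrum of $U_k$ lies in $\{|\xi|\leq2^{k+1}\}$. Antisymmetry gives $|(1+\chi_k)v|^2=|v|^2+|\chi_kv|^2$ for $v\in\R^N$. Thus any finite product $\Pi$ of factors $1+\chi_k$ with distinct indices satisfies
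\[
|v|^2\leq|\Pi v|^2\leq\exp\Big(\sum_k\|\chi_k\|_{L^\infty}^2\Big)|v|^2.
\]
For small $\delta$ it follows that
\begin{equation}\label{eq:orth}
|\Pi|\leq2,\qquad|\Pi^T\Pi-1|\lesssim\delta^2.
\end{equation}
Consequently $\|U_{k+1}-U_k\|_{L^2}\lesssim\delta2^{-kd/2}$. So, as $k\to\infty$, $U_k$ converges to a bounded limit $U$, almost everywhere at each time and also in $C(I;L^2_{loc})$.

We apply \eqref{eq:mult} of Lemma~\ref{la:prod} to the sequences $U_k$ and $U_k^T$ with $M\lesssim1$, and to the sequence $1-U_k^TU_k$ with $M\lesssim\delta$. On both $\Hm$ and $X$, this shows that $U$ and $U^T$ act with norm $\lesssim1$ and that $1-U^TU$ acts with norm $\lesssim\delta$. For small $\delta$ the series
\[
U^{-1}=\sum_{n\geq0}(1-U^TU)^n\,U^T
\]
therefore converges both pointwise and in operator norm. This proves (i).

\underline{Step 3: The recursion for the error.} Let $\Gamma_k:=U_k\,P_{<k}A-dU_k$. Its spectrum lies in $\{|\xi|\leq2^{k+2}\}$. Differentiating \eqref{eq:U} gives $dU_{k+1}=dU_k\,(1+\chi_k)+U_k\,d\chi_k$, and hence
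\begin{equation}\label{eq:rec}
\begin{split}
\Gamma_{k+1}&=\Gamma_k(1+\chi_k)+U_kQ_k,\\
Q_k&:=\chi_k\,(P_{<k+1}A)-(P_{<k}A)\,\chi_k+C_k.
\end{split}
\end{equation}
Since $\Gamma_k=P_{<k}A\to0$ uniformly as $k\to-\infty$, iteration yields
\[
\Gamma_k=\sum_{j<k}U_jQ_j(1+\chi_{j+1})\cdots(1+\chi_{k-1}).
\]
By \eqref{eq:orth}, $\|\Gamma_k\|_{L^\infty}\leq4\sum_j\|Q_j\|_{L^\infty}$. Now $\|\chi_j\|_{L^\infty}\lesssim2^{-j}\|P_jA\|_{L^\infty}$. So Cauchy--Schwarz, \eqref{eq:low} and \eqref{eq:emb} give
\[
\sum_j\|\chi_j\|_{L^\infty}\big(\|P_{<j}A\|_{L^\infty}+\|P_{<j+1}A\|_{L^\infty}\big)
\lesssim\|A\|_{\dot B^{-1/2}_{\infty,2}}^2\lesssim\|A\|_{L^{(2d,2)}}^2.
\]
Together with \eqref{eq:C1}, this proves
\begin{equation}\label{eq:Ginfty}
\sup_k\|\Gamma_k\|_{L^\infty}\lesssim\mu^2.
\end{equation}
We insert this and $\|P_{<k}A\|_{L^\infty}\lesssim2^{k/2}\mu$ back into \eqref{eq:rec}, and obtain the pointwise bound
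\begin{equation}\label{eq:incr}
|\Gamma_{k+1}-\Gamma_k|\lesssim\big(\mu^2+2^{\frac k2}\mu\big)|\chi_k|+|C_k|.
\end{equation}
By \eqref{eq:chi} and \eqref{eq:C1}, the right-hand side is summable in $k$ almost everywhere. So $\Gamma_k$ converges almost everywhere to some $\Gamma$ as $k\to\infty$. By \eqref{eq:Ginfty} it also converges in $L^1_{loc}(\R^d\times I)$. Passing to the limit in the definition of $\Gamma_k$, we find $dU=UA-\Gamma$. In particular $U\in W^{1,1}_{loc}$.

\underline{Step 4: Proof of (ii).} For $f\in\Hm\cap L^{2d}$ we have
\[
\|P_{<k}f\|_{L^\infty}\lesssim\min\big\{2^k\|f\|_{\Hm},\,2^{\frac k2}\|f\|_{L^{2d}}\big\},\qquad|P_{<k}f|\lesssim\mathcal Mf,
\]
where $\mathcal M$ is the maximal function. Also $2^{km}\|\chi_k\|_{L^2}\lesssim2^{-k}c_k$ by \eqref{eq:chi}. Hence \eqref{eq:incr} gives
\[
2^{km}\|(\Gamma_{k+1}-\Gamma_k)P_{<k}f\|_{L^2}
\lesssim c_k\big(\mu^2\|f\|_{\Hm}+\mu\|f\|_{L^{2d}}\big)+\big\||2^{km}C_k|\,\mathcal Mf\big\|_{L^2}.
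\]
We take the $\ell^2$-norm in $k$. For the first term we use $\|c_k\|_{\ell^2}\lesssim1$. For the second, H\"older's inequality and \eqref{eq:C2} give
\[
\Big\|\Big(\sum_k|2^{km}C_k|^2\Big)^{\frac12}\mathcal Mf\Big\|_{L^2}\lesssim\mu\|\mathcal Mf\|_{L^{2d}}\lesssim\mu\|f\|_{L^{2d}}.
\]
Now (ii) follows from \eqref{eq:tele} of Lemma~\ref{la:prod}, applied to the sequence $\Gamma_k$ with $M\lesssim\mu^2$.
\end{proof}

\section{A priori estimates: Proof of Theorem~\ref{th:main}}\label{s:apriori}

We first estimate the flat version of \eqref{eq:cov}.

\begin{lemma}\label{la:divcurl}
Let $\bw=(\bw^0,\ldots,\bw^d)$ be real, and bounded and weakly continuous as a map $(-\tau,\tau)\to\Hm$. Suppose that
\begin{equation}\label{eq:flat}
\partial_t\bw^0-\sum_a\partial_a\bw^a=f,\qquad
\partial_\alpha\bw^\beta-\partial_\beta\bw^\alpha=g^{\alpha\beta}.
\end{equation}
Then, with a constant independent of $\tau$,
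\[
\|\bw\|_{L^\infty_t\Hm}+\|\bw\|_{L^2_tX}\lesssim\|\bw(0)\|_{\Hm}+\|f\|_{L^1_t\Hm}+\|g\|_{L^1_t\Hm}.
\]
\end{lemma}

\begin{proof}
Let $\Rz_a:=\partial_a|\nabla|^{-1}$ be the Riesz transforms. They are bounded on $\Hm$ and on $X$ by \eqref{eq:bern}. Using $\Rz_a\partial_b=\Rz_b\partial_a$ and $\sum_b\Rz_b\partial_b=-|\nabla|$, we get from \eqref{eq:flat}
\begin{align*}
\partial_t\bw^a&=|\nabla|\Rz_a\bw^0+g^{0a},\\
\partial_t\Rz_a\bw^0&=\sum_b\Rz_b\partial_a\bw^b+\Rz_af=-|\nabla|\bw^a+\sum_b\Rz_bg^{ab}+\Rz_af.
\end{align*}
Therefore
\begin{equation}\label{eq:z}
\bz^a:=\bw^a+i\Rz_a\bw^0\quad\text{solves}\quad
(\partial_t+i|\nabla|)\bz^a=g^{0a}+i\sum_b\Rz_bg^{ab}+i\Rz_af.
\end{equation}
Apply Lemma~\ref{la:strichartz} to $\bz^a$. The claim follows because $\bw^a=\operatorname{Re}\bz^a$ and $\bw^0=-\sum_a\Rz_a\operatorname{Im}\bz^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
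Let $p:=\frac{2d}{2s-1}$. The condition $1<s<s_0$ is equivalent to $\frac{2(d-1)}{d-3}<p<2d$. So we can choose $r$ in \eqref{eq:X} with $r<p$. Since $\frac dr-\frac12-(s-1)=\frac dr-\frac dp$, the embedding \eqref{eq:emb} gives
\begin{equation}\label{eq:SX}
S\lesssim\|d\bu\|_X.
\end{equation}

Assume $\eps\leq\delta/\Lambda$ and let $\eta>0$. By \eqref{eq:small}, \eqref{eq:growth} and \eqref{eq:curl}, Proposition~\ref{pr:gauge} applies with $\mu:=3\Lambda S+\eta$. Let $U$ be the resulting gauge and set
\[
\bw^\alpha:=U\partial_\alpha\bu.
\]
Then $\bw$ is bounded in $\Hm$ and continuous in $L^2_{loc}$, hence weakly continuous in $\Hm$. Since
\[
\partial_\alpha\bw^\beta=UD_\alpha\partial_\beta\bu-\Gamma^\alpha\partial_\beta\bu,
\]
the system \eqref{eq:cov} turns into \eqref{eq:flat} with
\begin{align*}
f&=UF(\bu)-\Gamma^0\partial_0\bu+\sum_a\Gamma^a\partial_a\bu,\\
g^{\alpha\beta}&=UH^{\alpha\beta}-\Gamma^\alpha\partial_\beta\bu+\Gamma^\beta\partial_\alpha\bu.
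\end{align*}
By Proposition~\ref{pr:gauge}, \eqref{eq:pert}, \eqref{eq:sob} and $E\leq1$,
\[
\|f\|_{\Hm}+\|g\|_{\Hm}\lesssim S^2+\mu^2E+\mu S\lesssim S^2+\eta^2.
\]
For $0<\tau\leq T$ put $Z(\tau):=\|S\|_{L^2(-\tau,\tau)}$. We apply Lemma~\ref{la:divcurl} on $(-\tau,\tau)$ and return to $d\bu=U^{-1}\bw$ by Proposition~\ref{pr:gauge}(i). With \eqref{eq:SX} we obtain
\[
\|E\|_{L^\infty(-\tau,\tau)}+Z(\tau)\leq K\big(E(0)+Z(\tau)^2+\eta^2T\big),
\]
where $K=K(d,N,s,\Lambda)$. Letting $\eta\to0$ gives
\begin{equation}\label{eq:boot}
\|E\|_{L^\infty(-\tau,\tau)}+Z(\tau)\leq KE(0)+KZ(\tau)^2.
\end{equation}

Assume in addition that $\eps\leq\frac1{4K^2}$. By \eqref{eq:small}, $Z$ is finite and continuous, with $Z(0+)=0$. It never takes the value $\frac1{2K}$, because \eqref{eq:boot} would then force $E(0)\geq\frac1{4K^2}\geq\eps$. Hence $Z(T)<\frac1{2K}$, and the last term in \eqref{eq:boot} can be absorbed:
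\[
\|E\|_{L^\infty(I)}+Z(T)\leq2KE(0).
\]
Since $E(0)\approx\|\Ds{\frac d2}\bu_0\|_{L^2}+\|\Ds{m}\dot\bu_0\|_{L^2}$, this is \eqref{eq:main}.
\end{proof}

\appendix

\section{Littlewood--Paley theory and a product estimate}\label{s:LP}

In this appendix $p,q,r$ are generic exponents. Fix a real radial $\varphi\in C_c^\infty(\{|\xi|<1\})$ that equals $1$ for $|\xi|\leq\frac12$. Let $P_{<k}:=\varphi(2^{-k}D)$ and $P_k:=P_{<k+1}-P_{<k}$. The spectrum (Fourier support) of $P_kf$ lies in $\{2^{k-1}\leq|\xi|\leq2^{k+1}\}$. For $\sigma<\frac dr$, the Banach space $\dot B^\sigma_{r,q}$ consists of the tempered distributions with $\|P_{<k}f\|_{L^\infty}\to0$ as $k\to-\infty$ and
\[
\|f\|_{\dot B^\sigma_{r,q}}:=\big\|2^{k\sigma}\|P_kf\|_{L^r}\big\|_{\ell^q_k}<\infty.
\]
We have $\Hm=\dot B^m_{2,2}$, with norm equivalent to $\|\Ds{m}f\|_{L^2}$. We use the following standard facts.

\emph{Bernstein's inequality} \cite[Chapter 2]{BCD}. Let $1\leq r\leq p\leq\infty$, and let $\omega$ be smooth away from $0$ and homogeneous of degree $\ell$. Then
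\begin{equation}\label{eq:bern}
\|\omega(D)P_kf\|_{L^p}\lesssim2^{k(\ell+\frac dr-\frac dp)}\|P_kf\|_{L^r},\qquad
\|P_{<k}f\|_{L^\infty}\lesssim2^{\frac{kd}r}\|f\|_{L^r}.
\end{equation}

\emph{Embeddings.} For $1\leq r<p<\infty$ and $1\leq q\leq\infty$,
\begin{equation}\label{eq:emb}
\dot B^{\frac dr-\frac dp}_{r,q}\subset L^{(p,q)}\subset\dot B^{-\frac dp}_{\infty,q}.
\end{equation}
This follows by real interpolation in $p$ \cite[Chapters 5 and 6]{BL} from the inclusions $\dot B^{d/r-d/p}_{r,1}\subset L^p\subset\dot B^{-d/p}_{\infty,\infty}$, which are immediate from \eqref{eq:bern}. In particular $\Hm\subset L^d$. Also, for $\theta>0$, Young's inequality for sequences gives
\begin{equation}\label{eq:low}
\big\|2^{-k\theta}\|P_{<k}f\|_{L^\infty}\big\|_{\ell^2_k}\lesssim\|f\|_{\dot B^{-\theta}_{\infty,2}}.
\end{equation}

\emph{Square and maximal functions} \cite[Sections 2.1 and 6.1]{Gra}. For $1<p<\infty$ and $\omega,\ell$ as above,
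\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_k|2^{-k\ell}\omega(D)P_kf|^2\Big)^{\frac12}\Big\|_{L^p}\lesssim\|f\|_{L^p}.
\end{equation}
(In \eqref{eq:C2} this is applied to $\Ds{m-1}G$, with $\omega(D)=\Delta^{-1}\partial_a\Ds{1-m}$ and $\ell=-m$.) Moreover $|P_{<k}f|\lesssim\mathcal Mf$, and the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^p$.

The next lemma is the usual telescoping argument of paradifferential calculus, cf.\ \cite{Bony,Meyer}. It covers $\Hm$, where $(r,\theta)=(2,1)$, and $X$, where $\theta=\frac12$.

\begin{lemma}\label{la:prod}
Let $2\leq r<\infty$, $0<\theta<\frac dr$, $\sigma:=\frac dr-\theta$ and $Y:=\dot B^\sigma_{r,2}$. Let $V_k$, $k\in\Z$, be matrix-valued functions with spectrum in $\{|\xi|\leq2^{k+2}\}$. Assume that $\|V_k\|_{L^\infty}\leq M$ and that $V_k\to V$ almost everywhere as $k\to\infty$. Then for $f\in Y$
\begin{equation}\label{eq:tele}
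\|Vf\|_Y\lesssim M\|f\|_Y+\big\|2^{k\sigma}\|(V_{k+1}-V_k)P_{<k}f\|_{L^r}\big\|_{\ell^2_k}.
\end{equation}
If in addition $\|V_{k+1}-V_k\|_{L^2}\leq M2^{-kd/2}$ for all $k$, then
\begin{equation}\label{eq:mult}
\|Vf\|_Y\lesssim M\|f\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:emb} we have $f\in L^{d/\theta}$. So $V_kP_{<k}f$ tends to $Vf$ in $L^{d/\theta}$ as $k\to\infty$, and to $0$ uniformly as $k\to-\infty$. Thus
\[
Vf=\sum_kh_k,\qquad h_k:=V_{k+1}P_kf+(V_{k+1}-V_k)P_{<k}f.
\]
The spectrum of $h_k$ lies in $\{|\xi|\leq2^{k+4}\}$, and hence
\[
2^{j\sigma}\|P_j(Vf)\|_{L^r}\lesssim\sum_{k\geq j-5}2^{(j-k)\sigma}\,2^{k\sigma}\|h_k\|_{L^r}.
\]
Since $\sigma>0$, Young's inequality gives \eqref{eq:tele}.

Under the additional assumption, H\"older's inequality between $L^2$ and $L^\infty$ gives $\|V_{k+1}-V_k\|_{L^r}\lesssim M2^{-kd/r}$. The last term in \eqref{eq:tele} is then at most a constant times $M\big\|2^{-k\theta}\|P_{<k}f\|_{L^\infty}\big\|_{\ell^2_k}$. By \eqref{eq:low} and \eqref{eq:emb}, this is $\lesssim M\|f\|_Y$.
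\end{proof}

\section{Strichartz estimates}\label{s:strichartz}

For $d\geq4$ and $\frac{2(d-1)}{d-3}<r<\infty$, free waves satisfy the non-endpoint estimate
\begin{equation}\label{eq:free}
\|e^{-it|\nabla|}P_kf\|_{L^2(\R;L^r)}\lesssim2^{k(\frac{d-1}2-\frac dr)}\|P_kf\|_{L^2};
\end{equation}
see \cite{GV} or \cite[Corollary 1.3]{KT}.

\begin{lemma}\label{la:strichartz}
Let $X$ be as in \eqref{eq:X}. Let $z:(-\tau,\tau)\to\Hm$ be bounded and weakly continuous, with $(\partial_t+i|\nabla|)z=h\in L^1_t\Hm$. Then, with a constant independent of $\tau$,
\[
\|z\|_{L^\infty_t\Hm}+\|z\|_{L^2_tX}\lesssim\|z(0)\|_{\Hm}+\|h\|_{L^1_t\Hm}.
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:free} by $2^{k(\frac dr-\frac12)}$ and summing the squares gives $\|e^{-it|\nabla|}f\|_{L^2_tX}\lesssim\|f\|_{\Hm}$. Moreover $e^{-it|\nabla|}$ is an isometry of $\Hm$. Each $P_kz$ lies in $W^{1,1}_tL^2_x$, so Duhamel's formula
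\[
z(t)=e^{-it|\nabla|}z(0)+\int_0^te^{-i(t-t')|\nabla|}h(t')\,dt'
\]
holds. The claim follows from Minkowski's inequality.
\end{proof}

\end{document}
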